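\documentclass[a4paper,10pt]{amsart}
\usepackage[hmargin=30mm,vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\kf}{\mathfrak{f}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Zg}{\mathrm{Zg}}
\newcommand{\Ab}{\mathrm{Ab}}
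\newcommand{\inj}{\mathrm{inj}}
\newcommand{\flcot}{\mathrm{flcot}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\tp}{tp}

\title{Matlis duality and the left-right symmetry of Ziegler spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every countable ring, we prove that the left and right Ziegler spectra are homeomorphic. The homeomorphism induces elementary duality, and corresponding modules are direct summands of each other's duals. For a Noether algebra, it extends to all indecomposable pure-injective modules the correspondence between injective and flat cotorsion modules that Kanda and Nakamura obtained from pointwise Matlis duality. We also show that the hypothesis is sharp: elementary duality is induced by a homeomorphism for all Noether algebras over a commutative noetherian ring $R$ if and only if $R$ is countable.
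\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A module is called \emph{pure-injective} if every pure monomorphism starting from it splits. Ziegler \cite{Zie84} made the isoclasses of indecomposable pure-injective right modules over a ring $A$ into a topological space $\Zg_A$, the \emph{Ziegler spectrum}, whose closed subsets classify the definable subcategories of $\Mod A$. Left modules give a second space $\Zg_{A^\op}$. Herzog \cite{Her93} constructed an isomorphism $D$, called \emph{elementary duality}, between the lattices of open subsets of these two spaces. Since $D$ is not defined on points, it leaves open whether the spaces themselves are homeomorphic. This is \cite[Question~5.4.8]{Pre09}; see also \cite[\S8]{KN21} and \cite[5.11]{Pos25}.

The known answers are of two kinds. The first kind forgets the difference between topologically indistinguishable points. Over a countable ring, every irreducible closed subset has a generic point \cite[\S4]{Her93}, so the $T_0$-quotients of the two spectra are homeomorphic. The same holds for serial rings by Gregory and Puninski \cite{GP17}. These results do not compare the fibers of the quotient maps, which can have the cardinality of the continuum. The second kind assigns a dual to special points, namely Herzog's \emph{reflexive} points. This gives a homeomorphism when $A$ has Krull--Gabriel dimension (see \cite[\S5.4]{Pre09}), but a point that is indistinguishable from another one is never reflexive.

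Kanda and Nakamura \cite{KN21} made the second approach explicit on a part of the spectrum. Let $R$ be a commutative noetherian ring and $A$ a \emph{Noether $R$-algebra}, that is, a module-finite $R$-algebra. Each prime ideal $P$ of $A$, lying over $\p\in\Spec R$, determines an indecomposable injective left module $I_{A^\op}(P)$. They proved that
\begin{equation}\label{eq.KN}
I_{A^\op}(P)\longmapsto T_A(P):=\Hom_R(I_{A^\op}(P),E_R(R/\p))
\end{equation}
is a homeomorphism from the subspace $\inj_{A^\op}\subseteq\Zg_{A^\op}$ of injective modules to the subspace $\flcot_A\subseteq\Zg_A$ of flat cotorsion modules, and that it realizes elementary duality.

Our aim is to decide when a correspondence of this type exists on the whole spectrum. By a \emph{dual} of a right $A$-module $N$, we mean a left $A$-module $N^*=\Hom_B(N,I)$, where $N$ is a $(B,A)$-bimodule for some ring $B$ and $I$ is an injective cogenerator for left $B$-modules. Character modules, vector space duals, and Matlis duals are examples. Duals of left modules are defined symmetrically. We say that a homeomorphism $h\colon\Zg_{A^\op}\to\Zg_A$ \emph{induces elementary duality} if $h(U)=DU$ for all open subsets $U$. Our main result answers the above question for all countable rings:

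\begin{theorem}[Theorem~\ref{Main}]\label{intro.Main}
Let $A$ be a countable ring. There is a homeomorphism
\[
h\colon\Zg_{A^\op}\to\Zg_A
\]
inducing elementary duality such that, for every $L\in\Zg_{A^\op}$, each of the modules $L$ and $h(L)$ is isomorphic to a direct summand of every dual of the other.
\end{theorem}

If $A$ is also left coherent, then $h$ restricts to a homeomorphism $\inj_{A^\op}\to\flcot_A$ (Corollary~\ref{Coherent}).

Over a Noether $R$-algebra, the elements of $R$ that do not act invertibly on a point $L$ form a prime ideal $\p(L)$. We call
\[
L^\vee:=\Hom_R(L,E_R(R/\p(L)))
\]
the \emph{pointwise Matlis dual} of $L$. The next result determines the base rings over which \eqref{eq.KN} always extends to the whole spectrum compatibly with $D$.

\begin{theorem}[Theorem~\ref{NoetherDichotomy}]\label{intro.Noether}
For a commutative noetherian ring $R$, the following are equivalent:
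\begin{enumerate}
\item $R$ is countable.
\item For every Noether $R$-algebra $A$, there is a homeomorphism $h\colon\Zg_{A^\op}\to\Zg_A$ that induces elementary duality, extends \eqref{eq.KN}, and sends each $L$ to a direct summand of $L^\vee$.
\item For every Noether $R$-algebra, elementary duality is induced by a homeomorphism.
\end{enumerate}
\end{theorem}

Over a field, the obstruction is already visible from finite-dimensional modules:

\begin{theorem}[Theorem~\ref{WildDichotomy}]\label{intro.Wild}
Let $A$ be a strictly wild finite-dimensional algebra over a field $k$. The bijection $X\mapsto\Hom_k(X,k)$ on finite-dimensional indecomposable modules extends to a homeomorphism $\Zg_{A^\op}\to\Zg_A$ if and only if $k$ is countable.
\end{theorem}

The negative parts of Theorems~\ref{intro.Noether} and~\ref{intro.Wild} concern homeomorphisms compatible with duality. We do not decide whether the two spectra of an uncountable ring always admit some unrelated homeomorphism.

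To prove Theorem~\ref{intro.Main}, we replace the search for a single dual point by a symmetric relation between left and right points, which we call being \emph{partners}. It is defined by maximal disjoint pairs of an ideal and a filter, a device that goes back to Urquhart's representation theory of lattices \cite{Urq78}. Over a countable ring, each point has either one partner or continuum many, and partners fall into the same case. A perfect matching can then be chosen.

The sections are arranged as follows. Section~\ref{sec.Prelim} describes points by ideals and filters of subobjects. In Section~\ref{sec.Partners}, we introduce partners and treat the points that have a canonical one. Section~\ref{sec.Count} constructs partners for all remaining points under a countability assumption. In Section~\ref{sec.Duals}, we realize partners inside dual modules and obtain Theorem~\ref{intro.Main}. Section~\ref{sec.Uncountable} constructs the obstruction over uncountable fields and completes the proofs of Theorems~\ref{intro.Noether} and~\ref{intro.Wild}.

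\section{Preliminaries}\label{sec.Prelim}

Finite sets are regarded as countable. Ideals and filters of a lattice are nonempty. For a ring $A$, we write $\Mod A$ and $\fmod A$ for the categories of all and of finitely presented right $A$-modules. The material in this section is known, and we put it in a form that treats both sides at once.

\subsection{Spectra of abelian categories}

Let $\cA$ be an essentially small abelian category, and denote by $\Sub X$ the lattice of subobjects of $X\in\cA$. The category $\Ind\cA$ is a locally coherent Grothendieck category whose finitely presented objects form $\cA$. In particular, every finitely generated subobject of an object of $\cA$ belongs to $\cA$. The isoclasses of indecomposable injective objects of $\Ind\cA$, called \emph{points}, form a space $\Sp\cA$ with open basis
\[
(X):=\{E\in\Sp\cA\mid\Hom(X,E)\neq0\},\qquad X\in\cA;
\]
see \cite{Her97,Kra97}.

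Taking sums identifies the ideals $\ka$ of $\Sub X$ with the subobjects of $X$ in $\Ind\cA$. The corresponding quotient is $X/\ka:=\varinjlim_{V\in\ka}X/V$. We call $\ka$ \emph{irreducible} if it is proper and is not the intersection of two strictly larger ideals. This means that $X/\ka$ is uniform, so its injective envelope is a point $E(\ka)$. Conversely, if $f\colon X\to E$ is a nonzero morphism to a point, then
\[
\ka(f):=\{U\in\Sub X\mid f(U)=0\}
\]
is irreducible and $E(\ka(f))=E$. For a morphism $u\colon Z\to X$ in $\cA$, put
\[
u^*\ka:=\{T\in\Sub Z\mid u(T)\in\ka\}.
\]

\begin{lemma}\label{Ideals}
Let $\ka$ be an irreducible ideal of $\Sub X$, and let $Y\in\cA$.
\begin{enumerate}
\item If $u\colon Z\to X$ is a morphism and $u^*\ka$ is proper, then $u^*\ka$ is irreducible and $E(u^*\ka)=E(\ka)$.
\item Given nonzero morphisms $f\colon X\to E$ and $g\colon Y\to E$ to a point, there is a monomorphism $(u,v)\colon Z\to X\oplus Y$ in $\cA$ with $fu=gv\neq0$. In particular, $u^*\ka(f)=v^*\ka(g)$, and this ideal is proper.
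\item We have $E(\ka)\in(Y)$ if and only if $Y$ has a subquotient isomorphic to $W/V$ for some $V\subseteq W\subseteq X$ with $V\in\ka$ and $W\notin\ka$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The object $Z/u^*\ka$ is a nonzero subobject of $X/\ka$.

(2): The pullback of $f$ and $g$ maps onto $f(X)\cap g(Y)$, which is nonzero because $E$ is uniform. Take a finitely generated subobject $Z$ of the pullback with nonzero image.

(3): The nonzero morphism $W/V\to X/\ka$ and the injectivity of $E(\ka)$ give the ``if'' part. Conversely, let $g\colon Y\to E(\ka)$ be nonzero. There is $Y'\in\Sub Y$ with $0\neq g(Y')\subseteq X/\ka$. Since $Y'$ is finitely presented, $g|_{Y'}$ lifts to a morphism $Y'\to X/V$ for some $V\in\ka$. Its image has the required form.
\end{proof}

The subobjects of $X$ in $\cA^\op$ are the quotients $X/U$. Hence a filter $\kf$ of $\Sub X$ can be read as an ideal for $\cA^\op$. If this ideal is irreducible, we call $\kf$ \emph{irreducible} and denote its point by $E^\op(\kf)\in\Sp\cA^\op$. The operation dual to $u^*$ is
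\[
u_*\kf:=\{T\in\Sub Z\mid u^{-1}(T)\in\kf\}\qquad\text{for }u\colon X\to Z.
\]
Lemma~\ref{Ideals} applied to $\cA^\op$ gives the following two facts. If $\kf$ is irreducible and $u_*\kf$ is proper, then $E^\op(u_*\kf)=E^\op(\kf)$. If irreducible filters $\kf$ of $\Sub X$ and $\kg$ of $\Sub Y$ have the same point, then there is an epimorphism $(u,v)\colon X\oplus Y\to Z$ such that $u_*\kf=v_*\kg$ is proper.

\subsection{Ziegler spectra and duals of modules}

Let $A$ be a ring and $\cC_A:=\fp(\fmod A,\Ab)$ the category of finitely presented functors. Then $\Ind\cC_A$ is the category of all additive functors $\fmod A\to\Ab$. We extend each such functor to $\Mod A$ so that it commutes with direct limits. Evaluation at a module is exact and preserves colimits.

The objects of $\cC_A$ are called \emph{coherent functors}. They are precisely the additive functors on $\Mod A$ that commute with direct limits and products \cite[\S2.1]{CB98}. Each of them is defined by a pair $\varphi/\psi$ of pp-formulas, and its lattice of coherent subfunctors is the interval between $\psi$ and $\varphi$ \cite[\S10.2]{Pre09}. The sets $\{N\mid F(N)\neq0\}$ with $F\in\cC_A$ form an open basis for $\Zg_A$.

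The functor $L\mapsto-\otimes_AL$ is fully faithful and identifies the pure-injective left $A$-modules with the injective objects of $\Ind\cC_A$ \cite[\S12.1]{Pre09}. The formula
\[
(dF)(L)=\Hom(F,-\otimes_AL)
\]
defines a duality $d$ between $\cC_A$ and $\cC_{A^\op}$ \cite[Theorem~10.3.4]{Pre09}. Thus we can identify
\[
\Zg_{A^\op}=\Sp\cC_A\qquad\text{and}\qquad\Zg_A=\Sp\cC_A^\op.
\]
Elementary duality sends the open set $(F)$ of the first space to the open set $(F)$ of the second.

Under the second identification, the morphisms from $F$ to the point $N$ are the elements $x\in F(N)$. The kernel of such a morphism corresponds to the filter
\[
\tp(x):=\{U\in\Sub F\mid x\in U(N)\}.
\]
So $E^\op(\kf)=N$ holds exactly when $\kf=\tp(x)$ for some nonzero $x\in F(N)$. Lemma~\ref{Ideals}(2), applied to $x$ and $-y$, becomes the following result of Ziegler \cite{Zie84}:

\begin{lemma}\label{Link}
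Let $N\in\Zg_A$ and $F,G\in\cC_A$. For nonzero elements $x\in F(N)$ and $y\in G(N)$, there is $H\in\Sub(F\oplus G)$ such that $(x,y)\in H(N)$ and $(x,0)\notin H(N)$.
\end{lemma}

\begin{lemma}\label{DualFormula}
Let $N^*=\Hom_B(N,I)$ be a dual of a right $A$-module $N$. There is an isomorphism
\[
\Hom(G,-\otimes_AN^*)\cong\Hom_B(G(N),I),
\]
natural in $G\in\Ind\cC_A$. In particular, a coherent functor $F$ vanishes on $N$ if and only if $dF$ vanishes on $N^*$.
\end{lemma}

\begin{proof}
For $G=\Hom_A(M,-)$ with $M\in\fmod A$, this is the standard isomorphism $M\otimes_AN^*\cong\Hom_B(\Hom_A(M,N),I)$. Both sides send colimits in $G$ to limits, so the general case follows.
\end{proof}

\section{Maximal pairs and partners}\label{sec.Partners}

In this section, $\cA$ is an arbitrary essentially small abelian category.

\begin{definition}
A \emph{maximal pair} on $X\in\cA$ consists of an ideal $\ka$ and a filter $\kf$ of $\Sub X$ such that $\ka\cap\kf=\emptyset$ and the following hold for all $W\in\Sub X$:
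\begin{enumerate}
\item[(M1)] If $W\notin\ka$, then $W+V\in\kf$ for some $V\in\ka$.
\item[(M2)] If $W\notin\kf$, then $W\cap U\in\ka$ for some $U\in\kf$.
\end{enumerate}
By (M1), any two ideals strictly containing $\ka$ meet $\kf$, and hence so does their intersection. Thus $\ka$ is irreducible, and dually so is $\kf$. We say that $E\in\Sp\cA$ and $E'\in\Sp\cA^\op$ are \emph{partners} if $E=E(\ka)$ and $E'=E^\op(\kf)$ for some maximal pair $(\ka,\kf)$.
\end{definition}

The definition is unchanged when $\cA$ and $\cA^\op$ are interchanged. Its first merit is that partners lie in corresponding open sets:

\begin{proposition}\label{SameOpens}
Let $E$ and $E'$ be partners, and let $Y\in\cA$. Then $E\in(Y)$ in $\Sp\cA$ if and only if $E'\in(Y)$ in $\Sp\cA^\op$.
\end{proposition}

\begin{proof}
Let $(\ka,\kf)$ be a maximal pair defining $E$ and $E'$. Suppose that $V\subseteq W$ with $V\in\ka$ and $W\notin\ka$. By (M1), there is $V'\in\ka$ containing $V$ such that $W+V'\in\kf$, and $(W+V')/V'$ is a quotient of $W/V$. Hence Lemma~\ref{Ideals}(3) shows that $E\in(Y)$ if and only if $Y$ has a subquotient isomorphic to $U/V$ for some $V\subseteq U$ with $V\in\ka$ and $U\in\kf$. This condition is self-dual, so it also characterizes $E'\in(Y)$.
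\end{proof}

Recall that an ideal of a lattice is \emph{prime} if its complement is a filter. A prime ideal of $\Sub X$ and its complement form a maximal pair.

\begin{definition}
A point of $\Sp\cA$ is \emph{distributive} if it equals $E(\ka)$ for a prime ideal $\ka$ of $\Sub X$, for some $X\in\cA$.
\end{definition}

\begin{proposition}\label{UniquePartner}
A distributive point has exactly one partner, and that partner is distributive. Consequently, passing to the partner is a homeomorphism between the subspaces of distributive points of $\Sp\cA$ and $\Sp\cA^\op$.
\end{proposition}

\begin{proof}
Let $f\colon X\to E$ be a morphism to a point such that $\ka(f)$ is prime, and let $\kf$ be the complement of $\ka(f)$. Then $E^\op(\kf)$ is a distributive partner of $E$. Let $(\kb,\kg)$ be any maximal pair on an object $Y$, where $\kb=\ka(g)$ for some $g\colon Y\to E$. We show that $E^\op(\kg)=E^\op(\kf)$.

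Choose $W\in\Sub Y$ with $0\neq g(W)\subseteq f(X)$. Adding a member of $\kb$ to $W$, we may assume that $W\in\kg$, by (M1). The intersections $\kb_W$ and $\kg_W$ of $\kb$ and $\kg$ with $\Sub W$ form a maximal pair on $W$. Indeed, (M2) is clear, and (M1) follows from the modular law $W'+(V\cap W)=(W'+V)\cap W$ for $W'\subseteq W$. The inclusion $i\colon W\to Y$ satisfies $i_*\kg_W=\kg$, so $E^\op(\kg_W)=E^\op(\kg)$. Therefore we may assume that $g(Y)\subseteq f(X)$.

Now $g$ lifts to a morphism $Y\to X/V$ for some $V\in\ka(f)$. Replace $X$ by $X/V$, and $\kf$ by $\pi_*\kf$ for the projection $\pi\colon X\to X/V$. This preserves $E^\op(\kf)$ and the primeness of $\ka(f)$. So we may assume that $g=fv$ for some $v\colon Y\to X$.

It remains to check that $v_*\kg=\kf$. Let $T\in\Sub X$. If $v^{-1}(T)\in\kg$, then $g(v^{-1}(T))\neq0$, and hence $T\in\kf$. If $v^{-1}(T)\notin\kg$, then (M2) gives $U\in\kg$ with
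\[
0=g(U\cap v^{-1}(T))=f(v(U)\cap T).
\]
Since $f(v(U))\neq0$ and $\ka(f)$ is prime, we obtain $T\notin\kf$. This proves uniqueness. The last assertion follows by symmetry and Proposition~\ref{SameOpens}.
\end{proof}

\begin{remark}
Let $N\in\Zg_A$. Suppose that $F(N)\neq0$ for a coherent functor $F$ and that the subgroups $U(N)$, $U\in\Sub F$, form a chain. Then the complement of $\tp(x)$ is an ideal for every nonzero $x\in F(N)$, so $N$ is distributive. This applies to every point with a minimal pair, and to all points if the lattice of pp-formulas has width in the sense of \cite{Zie84}. For rings of the latter kind, Proposition~\ref{UniquePartner} already gives a canonical homeomorphism $\Zg_{A^\op}\to\Zg_A$, with no assumption on cardinality.
\end{remark}

At the other extreme, there may be no distributive points at all:

\begin{example}
Let $A$ be a simple von Neumann regular ring that is not artinian, so that $\cC_A\simeq\fmod A^\op$. Suppose that $\ka$ is a prime ideal of $\Sub X$. Since $\fmod A^\op$ has no uniform objects, $\ka$ contains some $V\neq0$. A complement of $V$ in $X$ is a finite direct sum of modules that embed into $V$. One of them, say $U$, is not in $\ka$. Neither is the graph of an embedding $U\to V$, but this graph meets $U$ in zero. This contradicts primeness.
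\end{example}

\section{Construction of partners and the homeomorphism}\label{sec.Count}

Throughout this section, assume that $\Sub X$ is countable for every $X\in\cA$. Fix a point $E$ that is not distributive and a nonzero morphism $f\colon X\to E$, and put $\ka:=\ka(f)$. We call $U\in\Sub X$ \emph{large} if $U\notin\ka$.

Given morphisms $u,v\colon X\to Z$ in $\cA$, a pair $(U_1,U_2)$ of large subobjects is said to be \emph{separated for $(u,v)$} if there are no filters $\kf\ni U_1$ and $\kg\ni U_2$, both disjoint from $\ka$, such that $u_*\kf=v_*\kg$ is proper. This property persists when $U_1$ and $U_2$ are replaced by smaller large subobjects.

\begin{lemma}\label{Separation}
For all large $U_1$ and $U_2$ and all $u,v\colon X\to Z$, there is a pair $(V_1,V_2)$ separated for $(u,v)$ with $V_1\subseteq U_1$ and $V_2\subseteq U_2$.
\end{lemma}

\begin{proof}
Assume the contrary, and let $V_i\subseteq U_i$ be large for $i=1,2$. Take filters $\kf$ and $\kg$ showing that $(V_1,V_2)$ is not separated. The proper filter $u_*\kf=v_*\kg$ contains both $u(V_1)$ and $v(V_2)$. Hence $u(V_1)\neq0$, and
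\begin{equation}\label{eq.Large}
V_1\cap u^{-1}(v(V_2))\quad\text{and}\quad V_2\cap v^{-1}(u(V_1))\quad\text{are large.}
\end{equation}
The first conclusion shows that $U_1\cap\Ker u$ is not large. Thus $f|_{U_1}$ factors through a nonzero morphism $\bar f\colon u(U_1)\to E$.

Since $E$ is not distributive, $\ka(\bar f)$ is not prime. So there are $T,T'\in\Sub u(U_1)$ with
\[
\bar f(T)\neq0,\qquad\bar f(T')\neq0,\qquad\bar f(T\cap T')=0.
\]
The subobjects $W:=U_1\cap u^{-1}(T)$ and $W':=U_1\cap u^{-1}(T')$ are large, and $u(W)=T$. By \eqref{eq.Large} for $(W,U_2)$, the subobject $W_2:=U_2\cap v^{-1}(T)$ is large. By \eqref{eq.Large} for $(W',W_2)$, so is $W'\cap u^{-1}(v(W_2))$. However, $u$ maps the last subobject into $T'\cap T$, so $f$ vanishes on it. This is a contradiction.
\end{proof}

The next proof is a perfect set construction of the kind used by Mycielski \cite{Myc64} and, for counting points, by Ziegler \cite{Zie84}.

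\begin{proposition}\label{ManyPartners}
Every point that is not distributive has at least $2^{\aleph_0}$ partners.
\end{proposition}

\begin{proof}
Keep the above notation. Let $(W_n)_{n\geq1}$ be a list of all subobjects of $X$. Since $\Sub(X\oplus X)$ is countable, there is also a list of epimorphisms $(u_n,v_n)\colon X\oplus X\to Z_n$ in which every quotient of $X\oplus X$ occurs infinitely often.

We choose a large subobject $U_s$ for each finite binary sequence $s$, starting from $U_\emptyset=X$, so that $U_{s'}\subseteq U_s$ whenever $s'$ extends $s$. For the sequences of length $n\geq1$, we require:
\begin{enumerate}
\item[(a)] If $W_n$ is large, then $U_s\subseteq W_n+V$ for some $V\in\ka$.
\item[(b)] Either $U_s\subseteq W_n$ or $U_s\cap W_n\in\ka$.
\item[(c)] If $s\neq t$, then $(U_s,U_t)$ is separated for $(u_n,v_n)$.
\end{enumerate}
These are finitely many requirements, each of which persists under passage to smaller large subobjects. So it suffices to see that each can be achieved by such a passage. For (c), this is Lemma~\ref{Separation}. For (b), replace $U_s$ by $U_s\cap W_n$ if the latter is large. For (a), note that $f$ maps
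\[
U_s\cap(W_n+\Ker f)=\sum_{V\in\ka}\bigl(U_s\cap(W_n+V)\bigr)
\]
onto $f(U_s)\cap f(W_n)\neq0$. Hence one of the summands is large.

For an infinite binary sequence $\beta$, let $\kf_\beta$ be the filter generated by the descending chain $(U_{\beta|n})_n$. It is disjoint from $\ka$. Conditions (a) and (b) give (M1) and (M2), so $E^\op(\kf_\beta)$ is a partner of $E$.

Suppose that $E^\op(\kf_\beta)=E^\op(\kf_\gamma)$. By the dual of Lemma~\ref{Ideals}(2), there are infinitely many $n$ for which $(u_n)_*\kf_\beta=(v_n)_*\kf_\gamma$ is proper. For these $n$, condition (c) forces $\beta|n=\gamma|n$. Therefore $\beta=\gamma$.
\end{proof}

\begin{theorem}\label{Abelian}
Let $\cA$ be an abelian category with countably many isoclasses of objects, each of which has countably many subobjects. Then there is a homeomorphism $h\colon\Sp\cA\to\Sp\cA^\op$ that sends every point to one of its partners. It maps $(Y)$ onto $(Y)$ for every $Y\in\cA$.
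\end{theorem}

\begin{proof}
Match the distributive points by Proposition~\ref{UniquePartner}. By the same proposition, the partners of a non-distributive point are non-distributive. Every point comes from an ideal or a filter of some $\Sub X$, so the two spectra have at most $2^{\aleph_0}$ points.

Enumerate the non-distributive points of both spectra together, using ordinals smaller than the cardinal $2^{\aleph_0}$, and proceed by transfinite recursion. When a point is reached, fewer than $2^{\aleph_0}$ non-distributive points have been matched. If it is still unmatched, then it has an unmatched partner by Proposition~\ref{ManyPartners}, applied to $\cA$ or to $\cA^\op$. Match these two points.

We obtain a bijection $h$ sending each point to a partner. By Proposition~\ref{SameOpens}, it maps $(Y)$ onto $(Y)$ for all $Y$, and so it is a homeomorphism.
\end{proof}

\section{Partners as direct summands of duals}\label{sec.Duals}

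We return to modules over a ring $A$. The following argument is modeled on that of Mehdi and Prest \cite[Theorem~3.3]{MP15}, who used a maximal ideal of pp-definable subgroups to find an indecomposable direct summand of a dual module.

\begin{proposition}\label{Summand}
Let $L\in\Zg_{A^\op}$ and $N\in\Zg_A$ be partners. Then each of them is isomorphic to a direct summand of every dual of the other.
\end{proposition}

\begin{proof}
By symmetry, it suffices to treat a dual $N^*=\Hom_B(N,I)$ of $N$. Take a maximal pair $(\ka,\kf)$ on a coherent functor $F$ with $E(\ka)\cong-\otimes_AL$ and $\kf=\tp(x)$ for some $x\in F(N)$. Since $\ka\cap\kf=\emptyset$, the element $x$ has nonzero image in
\[
(F/\ka)(N)=F(N)\Big/\bigcup_{V\in\ka}V(N).
\]
Choose a $B$-homomorphism $\chi\colon(F/\ka)(N)\to I$ that does not vanish on this image. By Lemma~\ref{DualFormula}, it corresponds to a morphism $\theta\colon F/\ka\to-\otimes_AN^*$.

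If $\theta$ vanished on the image of some $W\in\Sub F$ with $W\notin\ka$, then (M1) would give $U\in\kf$ on whose image $\theta$ vanishes. By naturality, $\chi$ would vanish on the image of $U(N)\ni x$, which is impossible. Hence $\theta$ is a monomorphism.

Lemma~\ref{DualFormula} also shows that $-\otimes_AN^*$ is injective. It therefore contains the injective envelope $-\otimes_AL$ of $F/\ka$ as a direct summand. Evaluating at $A$, or using full faithfulness, we obtain the claim.
\end{proof}

\begin{theorem}\label{Main}
Let $A$ be a ring with only countably many pp-formulas up to equivalence, for example a countable ring. There is a homeomorphism $h\colon\Zg_{A^\op}\to\Zg_A$ inducing elementary duality such that, for every $L$, each of $L$ and $h(L)$ is isomorphic to a direct summand of every dual of the other.
\end{theorem}

\begin{proof}
The description of coherent functors by pp-formulas shows that $\cC_A$ satisfies the hypothesis of Theorem~\ref{Abelian}. Combine that theorem with Proposition~\ref{Summand}.
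\end{proof}

In particular, a closed subset and its elementary dual have the same number of generic points. For the next two corollaries, we fix a homeomorphism $h$ as in Theorem~\ref{Main}.

\begin{corollary}\label{Coherent}
If $A$ is countable and left coherent, then $h$ restricts to a homeomorphism $\inj_{A^\op}\to\flcot_A$.
\end{corollary}

\begin{proof}
Over a left coherent ring, the character module of an injective left module is flat, that of a flat right module is injective, and a flat right module is cotorsion if and only if it is pure-injective; see \cite[\S2.1]{KN21}. Hence $L$ is injective if and only if $h(L)$ is flat cotorsion.
\end{proof}

Let $A$ be a Noether $R$-algebra and $L$ a point on either side. The ring $\End(L)$ is local \cite[Theorem~4.3.43]{Pre09}, and $\p(L)$ is the kernel of the homomorphism from $R$ to its residue division ring. So $\p:=\p(L)$ is prime and $L$ is an $R_\p$-module. Since $E_R(R/\p)$ is an injective cogenerator over $R_\p$, the module $L^\vee$ is a dual of $L$.

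\begin{corollary}\label{Matlis}
Let $A$ be a Noether algebra over a countable ring $R$. For every $L\in\Zg_{A^\op}$, the module $h(L)$ is a direct summand of $L^\vee$, the module $L$ is a direct summand of $h(L)^\vee$, and $\p(h(L))=\p(L)$. Moreover, $h(I_{A^\op}(P))=T_A(P)$ for every prime ideal $P$ of $A$.
\end{corollary}

\begin{proof}
The first two claims follow from Theorem~\ref{Main}. They show that an element of $R$ acts invertibly on $L$ if and only if it does so on $h(L)$. If $P$ lies over $\p$, then $I_{A^\op}(P)$ is $\p$-local and $\p$-torsion, so $I_{A^\op}(P)^\vee=T_A(P)$. This module is indecomposable by \cite{KN21}, which gives the last claim.
\end{proof}

\section{Noether algebras over uncountable rings}\label{sec.Uncountable}

Let $k$ be an uncountable field and $\Delta$ the quiver $1\rightrightarrows2\to3$. Until Section~\ref{subsec.Conclusion}, let $A=k\Delta$. A right $A$-module $N$ is given by vector spaces and linear maps
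\[
s,t\colon N_1\to N_2,\qquad f\colon N_2\to N_3.
\]
We will find a closed subset of $\Zg_A$ that is covered by a certain family of closed subsets, while the dual statement fails. The asymmetry comes from an uncountable quiver, which we treat first.

\subsection{Flat representations of an uncountable quiver}

Fix a set $\Omega$ of cardinality $\aleph_1$. Let $Q$ be the quiver whose vertices are the finite subsets $v\subseteq\Omega$, with one arrow $v\cup\{i\}\to v$ for each $i\in\Omega\setminus v$. Similar quivers were used in \cite{ABR14} to construct prime regular rings that are not primitive.

Let $P_v$ be the projective representation at $v$, so that $P_v(w)$ has the paths from $v$ to $w$ as a basis. The total dimension of $P_v$ is finite. Consider the following condition on a representation $M$ of $Q$ over $k$:
\begin{equation}\label{eq.Flat}
\bigoplus_{a\colon w\to v}M(w)\to M(v)\quad\text{is injective for every vertex $v$,}
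\end{equation}
where the sum runs over the arrows ending at $v$.

\begin{lemma}\label{CountablePure}
If $M$ satisfies \eqref{eq.Flat}, then every $x\in M(\emptyset)$ lies in a pure subrepresentation of countable total dimension.
\end{lemma}

\begin{proof}
Condition \eqref{eq.Flat} passes to subrepresentations. A finitely generated representation is supported on a finite acyclic subquiver closed under successors, so it is projective if it satisfies \eqref{eq.Flat}. Thus every representation satisfying \eqref{eq.Flat} is a directed union of projective ones, and hence flat.

Let $M'$ be the smallest subrepresentation containing $x$ with the following property: whenever a finite sum $\sum_aa(m_a)$, taken over distinct arrows ending at $v$, belongs to $M'(v)$, all $m_a$ belong to $M'$. By \eqref{eq.Flat}, the elements $m_a$ depend linearly on their sum. We can therefore construct $M'$ in countably many steps, each of which adds countably many generators. So $M'$ has countable total dimension. The quotient $M/M'$ satisfies \eqref{eq.Flat} and is flat, and hence $M'$ is pure.
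\end{proof}

\subsection{Encoding by finite-dimensional modules}

Let $\Gamma$ be the set of all vertices and arrows of $Q$. Choose pairwise distinct elements $\lambda_\gamma$ ($\gamma\in\Gamma$) and $\mu_1,\mu_2,\dots$ of $k$. For a representation $M$ of $Q$, define subspaces of $\overline M:=\bigoplus_vM(v)$ by
\[
M_v:=M(v),\qquad M_a:=\{m+a(m)\mid m\in M(w)\}\quad\text{for }a\colon w\to v.
\]
For $n\geq1$, define an $A$-module $N=\Phi_nM$ by
\[
N_1=N_2=\bigoplus_{\gamma\in\Gamma}M_\gamma\oplus\bigoplus_{j=n+1}^{2n}\overline M,\qquad N_3=\overline M.
\]
Here $s$ is the identity, $t$ acts by $\lambda_\gamma$ on $M_\gamma$ and by $\mu_j$ on the $j$th copy of $\overline M$, and $f$ is the inclusion on each summand. The additional copies of $\overline M$ serve to make Lemma~\ref{Elimination} below hold. Each $\Phi_nP_v$ is finite-dimensional, because only finitely many arrows start at each vertex.

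Let $\cN\subseteq\cC_A$ be the Serre subcategory of those $F$ for which there is $n_0$ such that $F(\Phi_nP_v)=0$ for all $n\geq n_0$ and all $v$. Put
\[
C:=\{N\in\Zg_A\mid F(N)=0\text{ for all }F\in\cN\}.
\]
For $\gamma\in\Gamma$, define coherent functors by
\[
K_\gamma(N):=\Ker(t-\lambda_\gamma s)\subseteq N_1,\qquad S_\gamma(N):=fs(K_\gamma(N))\subseteq N_3.
\]
Then $S_\gamma(\Phi_nM)=M_\gamma$.

For an arrow $a\colon w\to v$, the condition $x+y\in S_a$ defines a coherent subfunctor of $S_w\oplus S_v$, whose value on $\Phi_nM$ is the graph of $a$. The kernel and the cokernel of its projection to $S_w$ belong to $\cN$. So its value on any $N\in C$ is the graph of a linear map $S_w(N)\to S_v(N)$. In this way, each $N\in C$ gives a representation $\Psi N$ of $Q$ with $(\Psi N)(v)=S_v(N)$. The same construction gives $\Psi\Phi_nM=M$. For $N\in C$, the representation $\Psi N$ satisfies \eqref{eq.Flat}, since injectivity on each finite subsum is expressed by the vanishing of a functor in $\cN$.

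A pp-formula for $Q$ has variables labeled by vertices. Let $\psi$ be such a formula, with free variables labeled by $v_1,\dots,v_r$. Replacing vertices and arrows by the functors just described, we obtain a coherent subfunctor $G_\psi\subseteq\bigoplus_iS_{v_i}$. It satisfies $G_\psi(N)=\psi(\Psi N)$ for $N\in C$ and for $N=\Phi_nM$. Modulo $\cN$, there are no other subfunctors:

\begin{lemma}\label{Elimination}
For every coherent subfunctor $G\subseteq\bigoplus_{i=1}^rS_{v_i}$, there are a pp-formula $\psi$ for $Q$ and an integer $n_0$ such that $G(\Phi_nM)=\psi(M)$ for all $n\geq n_0$ and all $M$. Consequently, $G(N)=\psi(\Psi N)$ for all $N\in C$.
\end{lemma}

\begin{proof}
The functor $G$ is defined by a pp-formula over $A$. On the modules $N=\Phi_nM$, we have $N_1=N_2$ and $s=1$. So $x\in G(N)$ if and only if there are tuples $z$ in $N_1$ and $y$ in $\overline M$ with
\[
zH(t)=0,\qquad xB+yB'+\sum_{i=0}^{e-1}f(t^iz)B_i=0.
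\]
Here $H$ is a matrix over $k[t]$ and $B,B',B_i$ are matrices over $k$, all independent of $n$ and $M$. Put $H$ in Smith normal form, change the variables $z$ accordingly, and enlarge $e$. We may then assume that the first equation imposes just one condition $p(t)z_l=0$ on each coordinate $z_l$, where $p\in k[t]$ depends on $l$ and may be zero.

The coordinate $z_l$ enters the second equation only through the tuple $(f(t^iz_l))_{i<e}$. If $p=0$ and $n\geq e$, then this tuple ranges over all of $\overline M^e$, by the Vandermonde determinant for $e$ of the scalars $\mu_j$. If $p\neq0$ and $n$ is so large that $p(\mu_j)\neq0$ for all $j>n$, then it ranges over the finite sum
\[
\sum_{p(\lambda_\gamma)=0}\{(\lambda_\gamma^im)_{i<e}\mid m\in M_\gamma\}.
\]

Thus, for all large $n$, the condition $x\in G(N)$ is equivalent to the solvability of one fixed finite system of $k$-linear equations. Each unknown ranges over $\overline M$ or over one of finitely many subspaces $M_\gamma$. Let $\Sigma$ be a finite set of vertices containing all $v_i$ and all vertices involved in these $\gamma$. The projection $\overline M\to\bigoplus_{v\in\Sigma}M(v)$ fixes $x$ and these subspaces. Hence the unknowns in $\overline M$ can be restricted to this finite direct sum, and the system becomes a pp-formula $\psi$ for $Q$.

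Finally, $(G+G_\psi)/(G\cap G_\psi)$ belongs to $\cN$, which proves the last assertion.
\end{proof}

\subsection{Asymmetry of the two spectra}

Let $\cX_n\subseteq\Zg_A$ be the set of indecomposable direct summands of the modules $\Phi_mP_v$, for all $m\geq n$ and all $v$. A point lies in the closure of a set if and only if every coherent functor vanishing on the set vanishes on the point. Therefore
\[
C=\bigcap_{n\geq1}\overline{\cX_n}.
\]
For each vertex $v$, let $\cY_v$ be the set of finite-dimensional points $Y$ with $S_v(Y)=0$.

\begin{proposition}\label{Covered}
Every $N\in C$ belongs to $\overline{\cY_v}$ for some vertex $v$.
\end{proposition}

\begin{proof}
We first find a vertex $v$ with $S_v(N)=0$. We may assume that $S_\emptyset(N)$ contains some $x\neq0$. By Lemma~\ref{CountablePure}, $x$ lies in a pure subrepresentation $M'\subseteq\Psi N$ of countable total dimension. Choose $v$ with $M'(v)=0$.

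Suppose that there is $0\neq y\in S_v(N)$. Lemmas~\ref{Link} and~\ref{Elimination} give a pp-formula $\psi$ for $Q$ such that $\psi(x,y)$ holds in $\Psi N$ and $\psi(x,0)$ does not. By purity, $\psi(x,y')$ holds for some $y'\in M'(v)=0$. This contradiction shows that $S_v(N)=0$.

For any $A$-module $X$, define a submodule $\Theta X$ by
\[
(\Theta X)_2:=(t-\lambda_vs)X_1,\qquad(\Theta X)_1:=s^{-1}((\Theta X)_2),\qquad(\Theta X)_3:=X_3.
\]
The functor $\Theta$ commutes with direct limits and products. On each module $X=\Phi_nM$, the map $fs$ is injective on $K_v(X)$, and $X_2=sK_v(X)+(t-\lambda_vs)X_1$. Both statements express the vanishing of coherent functors, so they hold for $N$. It follows that $K_v(N)=0$ and $\Theta N=N$.

Now let $F$ be a coherent functor vanishing on $\cY_v$. The module $\Theta\Phi_nP_w$ is obtained from $\Phi_nP_w$ by deleting the $\lambda_v$-eigenspace of $t$. It is therefore a finite direct sum of members of $\cY_v$. Hence the coherent functor $F\Theta$ belongs to $\cN$, and $F(N)=F(\Theta N)=0$. This proves that $N\in\overline{\cY_v}$.
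\end{proof}

\begin{proposition}\label{NotCovered}
There is a point $L\in\Zg_{A^\op}$ such that $(dF)(L)=0$ for all $F\in\cN$ and $(dS_v)(L)\neq0$ for all vertices $v$.
\end{proposition}

\begin{proof}
For $G\in\Sub S_\emptyset$, Lemma~\ref{Elimination} shows that the subspaces $G(\Phi_nP_v)\subseteq P_v(\emptyset)$ are independent of $n$ for large $n$, uniformly in $v$. Denote them by $G[v]$. The assignment $G\mapsto G[v]$ preserves finite sums and intersections. Let $\varepsilon\colon P_v(\emptyset)\to k$ be the linear map sending each path to $1$, and define a proper ideal of $\Sub S_\emptyset$ by
\[
\ka:=\{G\mid\varepsilon(G[v])=0\text{ for all }v\}.
\]

An element $c\in P_w(\emptyset)$ is a linear combination of paths from $w$ to $\emptyset$. Let $H_c\subseteq S_w\oplus S_\emptyset$ be the subfunctor attached to the formula $x=c(y)$, and let $G_c$ be its image in $S_\emptyset$. Then $G_c[v]$ is spanned by the composites of $c$ with the paths from $v$ to $w$. Thus $c\in G_c[w]$, and
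\begin{equation}\label{eq.Aug}
G_c\in\ka\iff\varepsilon(c)=0.
\end{equation}

We show that $\ka$ is irreducible. Let $G,G'\notin\ka$, and take $x\in G[v]$ and $x'\in G'[v']$ with $\varepsilon(x)=\varepsilon(x')=1$. Paths from $w:=v\cup v'$ to $v$ and to $v'$ induce morphisms $P_v\to P_w$ and $P_{v'}\to P_w$ that preserve $\varepsilon$. So we may assume that $v=v'=w$. By \eqref{eq.Aug}, $V:=G_{x-x'}$ belongs to $\ka$. Since $x\in(G\cap(G'+V))[w]$, we have $G\cap(G'+V)\notin\ka$. This subfunctor belongs both to the ideal generated by $\ka$ and $G$ and to the one generated by $\ka$ and $G'$. Hence $\ka$ is irreducible.

Let $L$ correspond to $E(\ka)$. If $V\subseteq W$ with $V\in\ka$ and $W\notin\ka$, then $W/V\notin\cN$. So Lemma~\ref{Ideals}(3) gives $(dF)(L)=0$ for all $F\in\cN$.

Finally, let $c$ be a path from $v$ to $\emptyset$, and put $V:=H_c\cap(0\oplus S_\emptyset)$, regarded as a subfunctor of $G_c$. Then $V$ vanishes on every $\Phi_nM$, so $V\in\ka$, whereas $G_c\notin\ka$ by \eqref{eq.Aug}. The functor $G_c/V$ is a quotient of $H_c/V$, which embeds into $S_v$. Hence $(dS_v)(L)\neq0$ by Lemma~\ref{Ideals}(3).
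\end{proof}

For a set $\cX$ of finite-dimensional points, write $\cX^*$ for the set of their $k$-duals. Lemma~\ref{DualFormula} shows that the closed subsets $\overline\cX$ and $\overline{\cX^*}$ correspond under elementary duality. The two propositions therefore give
\begin{equation}\label{eq.Asym}
\bigcap_n\overline{\cX_n}\subseteq\bigcup_v\overline{\cY_v}\qquad\text{and}\qquad\bigcap_n\overline{\cX_n^*}\not\subseteq\bigcup_v\overline{\cY_v^*}.
\end{equation}

\subsection{Characterizations of countability}\label{subsec.Conclusion}

We use the fact that restriction along a ring epimorphism $A\to A'$ identifies $\Zg_{A'}$ with a closed subspace of $\Zg_A$, and likewise for left modules; see \cite{Pre96} or \cite[\S5.5]{Pre09}.

\begin{proposition}\label{Obstruction}
Let $k$ be an uncountable field, and let $A\to A'$ be a ring epimorphism to a $k$-algebra $A'$ that is Morita equivalent to $k\Delta$ over $k$. Then no homeomorphism $h\colon\Zg_{A^\op}\to\Zg_A$ induces elementary duality. Moreover, none satisfies $h(\Hom_k(X,k))=X$ for all finite-dimensional indecomposable right $A'$-modules $X$.
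\end{proposition}

\begin{proof}
Morita equivalence and restriction of scalars give closed embeddings of the two spectra of $k\Delta$ into those of $A$, and they commute with $k$-duality. Hence \eqref{eq.Asym} holds in the spectra of $A$. A homeomorphism of either kind maps $\overline{\cX^*}$ onto $\overline\cX$ for every set $\cX$ of finite-dimensional indecomposable $A'$-modules. For the first kind, this follows from Lemma~\ref{DualFormula} applied to $A$, and for the second it is clear. This contradicts \eqref{eq.Asym}.
\end{proof}

\begin{theorem}\label{NoetherDichotomy}
The three conditions in Theorem~\ref{intro.Noether} are equivalent. If $R$ is uncountable, then elementary duality is not induced by a homeomorphism for the path algebra $R\Delta$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from Theorem~\ref{Main} and Corollary~\ref{Matlis}, and (2)$\Rightarrow$(3) is trivial.

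Suppose that $R$ is uncountable. Since $R$ has a finite filtration with factors of the form $R/\p$, there is $\p\in\Spec R$ whose residue field $k$ is uncountable. The canonical map $R\Delta\to k\Delta$ is a surjection followed by a central localization, so it is a ring epimorphism. Proposition~\ref{Obstruction} applies and shows that (3) fails.
\end{proof}

Recall that a finite-dimensional $k$-algebra $A$ is \emph{strictly wild} if, for every finite-dimensional $k$-algebra $B$, there is a fully faithful exact $k$-linear functor $\fmod B\to\fmod A$. Path algebras of wild acyclic quivers are examples.

\begin{theorem}\label{WildDichotomy}
For a strictly wild finite-dimensional $k$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $k$ is countable.
\item The $k$-duality on finite-dimensional points extends to a homeomorphism $\Zg_{A^\op}\to\Zg_A$.
\item Elementary duality is induced by a homeomorphism.
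\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). The homeomorphism in Theorem~\ref{Main} induces elementary duality. It sends a finite-dimensional point $X$ to a direct summand of the indecomposable module $\Hom_k(X,k)$. So (2) and (3) hold.

Now let $k$ be uncountable, and take a fully faithful exact $k$-linear functor $\fmod k\Delta\to\fmod A$. It is given by tensoring with a bimodule that is a finitely generated projective generator over $k\Delta$. Up to Morita equivalence, it is therefore restriction along a homomorphism $A\to A'$ of finite-dimensional algebras, where $A'$ is Morita equivalent to $k\Delta$. Since restriction is fully faithful, the counit $A'\otimes_AA'\to A'$ is an isomorphism. Thus $A\to A'$ is a ring epimorphism, and both (2) and (3) fail by Proposition~\ref{Obstruction}.
\end{proof}

\end{document}
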